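# Optimal anytime-valid sequential testing for identifiable functionals of dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nonasymptotic, anytime-valid tests for functionals of multi-step predictive distributions and of marginal distributions of dependent data, and we determine how powerful such tests can be. The product martingale is replaced by the independence polynomial of a dependency graph, which is an e-variable throughout Shearer's region for the Lovász local lemma. For $h$-step hypotheses the resulting tests attain Hansen's efficiency bound, and no valid test does better. This removes a loss of up to a factor $h$ in existing methods. For marginal functionals, the long-run variance is attainable exactly when the assumed dependence at lag $j$ is $o(j^{-1/2})$. For every decay rate, a single test has first-order optimal rejection time against all stationary ergodic alternatives.

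## 1. Introduction

We construct sequential tests and confidence sequences for means, quantiles and other identifiable functionals of dependent data, and we prove matching lower bounds. Our starting point is the work of Casgrain, Larsson and Ziegel (2024), whose null hypothesis fixes a functional of the *one-step* conditional distributions. This excludes two central problems of time series analysis. One is the evaluation of forecasts made $h\ge2$ steps ahead, whose errors overlap. The other is inference on a marginal distribution, such as the median of a Markov chain. In both, products of bets are no longer supermartingales. Asymptotic procedures use the correct long-run variance, while the available finite-sample betting procedures pay for the worst possible dependence. We show that this cost is avoidable.

The mechanism is a small change to the usual betting scheme. If a bet is settled $h$ rounds after it is placed, its stake can only depend on the wealth held when it was placed. The recursion $Z_t=Z_{t-1}+y_tZ_{t-1}$ thus becomes
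$$Z_t=Z_{t-1}+y_tZ_{t-h}.$$
Its solution is the independence polynomial of the graph that joins overlapping bets. Solvency is governed by the Lovász local lemma, and the quadratic term of $\log Z_t$ is the classical estimator of the long-run variance.

Our first contribution is to turn this observation into exactly valid tests, both for delayed bets (Theorem 2.1) and for adaptively explored dependency graphs (Theorem 2.4). The construction contains multiplying and averaging e-variables as its two extreme cases.

Our second contribution is an optimality theory for bounded identification functions. For $h$-step hypotheses we find the smallest possible rejection time near the null, including the constant, at every level (Theorem 4.1). No mixing or nondegeneracy assumption is needed. For marginal functionals we find the exact decay rate at which finite-sample validity starts to cost power (Theorem 4.3). Away from the null we find the optimal growth rate of evidence and attain it against all ergodic alternatives at once (Theorem 4.4).

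Optimality is well understood for i.i.d. nulls; see Agrawal, Ram and Ramdas (2025), Ram and Ramdas (2026) and Degenne and Serré (2026). The first of these papers also reviews an extension to finite Markov chains and lists the non-i.i.d. case as an open direction. For one-step conditional nulls, Clerico (2026) proves that products of bets form a complete class, and the growth of such products is the subject of Algoet and Cover (1988) and Algoet (1992). For multi-step forecasts, Henzi and Ziegel (2022), Arnold, Henzi and Ziegel (2023) and Choe and Ramdas (2024) split the data into $h$ interleaved sequences and combine the resulting martingales. Each martingale sees only a fraction $1/h$ of the data. Abélès, Clerico and Neu (2025) use delays in a similar way under mixing. The time series confidence sequences of Ge and Liu (2026) and Kutta and Shao (2026) have asymptotic coverage.

The link between the independence polynomial and the local lemma is due to Shearer (1985) and Scott and Sokal (2005), and our ratio inductions come from that literature. Products of overlapping gradients appear in the delayed regret bounds of McMahan and Streeter (2014). The efficiency bound was derived for moment estimators by Hansen (1985) and Hansen, Heaton and Ogaki (1988). Carrasco and Florens (2014) relate such bounds to asymptotic semiparametric efficiency.

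Section 2 constructs the e-processes, and Section 3 describes the null hypotheses. Section 4 contains the optimality results. Section 5 treats confidence sequences, and Section 6 gives a numerical example.

## 2. Sequential testing via delayed bets

We observe $X_1,X_2,\dots$ in a standard Borel space $\mathcal X$. Let $\mathcal F_t=\sigma(X_1,\dots,X_t)$, which is trivial for $t\le0$. A null hypothesis $\mathcal H_0$ is a set of laws of the whole sequence.

### 2.1. Anytime validity and e-processes

A *test* is a stopping time $\tau$. It has *level* $\alpha$ if $P(\tau<\infty)\le\alpha$ for all $P\in\mathcal H_0$. An *e-variable* is a nonnegative random variable with mean at most one under every $P\in\mathcal H_0$. An *e-process* is an adapted process $W$ such that $W_\tau$ is an e-variable for every bounded stopping time $\tau$. By Markov's inequality,
$$\tau_\alpha=\inf\{t:W_t\ge1/\alpha\}\tag{1}$$
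then has level $\alpha$. Conversely, a test of level $\alpha$ gives the e-process $\mathbf 1\{\tau\le t\}/\alpha$.

### 2.2. E-processes via delayed bets

Put $p_h=(h-1)^{h-1}/h^h$, so that $p_1=1$ and $p_h\ge1/(eh)$.

**Theorem 2.1 (Delayed bets).** *Let $h\ge1$ and $0\le p\le p_h$. Let $(y_t)$ be adapted, with $y_t=0$ for $t<h$, $y_t\ge-p$, and $\mathbb E_P[y_t\mid\mathcal F_{t-h}]\le0$ for all $P\in\mathcal H_0$. Set $Z_t=1$ for $t\le0$, and*
$$Z_t=Z_{t-1}+y_tZ_{t-h},\qquad W_t=Z_t-p\sum_{j=1}^{h-1}Z_{t-j}.\tag{2}$$
*Then $W$ is an e-process, and $\max(e^{-1},1-ehp)\,Z_t\le W_t\le Z_t$.*

*Proof.* The case $h=1$ is the product supermartingale, so let $h\ge2$. The returns $\rho_t=Z_t/Z_{t-1}-1$ satisfy
$$\rho_t=y_t\prod_{j=1}^{h-1}(1+\rho_{t-j})^{-1}.\tag{3}$$
By induction, $\rho_t\ge-p(1-1/h)^{-(h-1)}\ge-1/h$. Hence $Z_t>0$, and $Z_{t-j}\le eZ_t$ for $j<h$. This gives $W_t\ge(1-ehp)Z_t$. Moreover, $W_t$ is the value that $Z_{t+h-1}$ would take if $y_{t+1}=\dots=y_{t+h-1}=-p$. Therefore $Z_t/e\le W_t\le Z_{t+h-1}$.

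For a bounded stopping time $\tau$ we obtain
$$W_\tau\le Z_{\tau+h-1}=1+\sum_{t\ge h}\mathbf 1\{\tau>t-h\}Z_{t-h}\,y_t .$$
The coefficient of $y_t$ is nonnegative and $\mathcal F_{t-h}$-measurable. By induction the summands are integrable, and each has nonpositive mean. ∎

**Remark 2.2.** In trading terms, $Z_t$ is the book value of the account and $W_t$ is what remains after reserving for the open bets. Henzi and Ziegel (2022) use such a reserve for optional stopping. The theorem applies to $y_t=p(E_t-1)$ whenever $E_t\ge0$ and $\mathbb E_P[E_t\mid\mathcal F_{t-h}]\le1$. It therefore gives $h$-step versions of all the base test supermartingales of Casgrain, Larsson and Ziegel, including those for scoring functions and unbounded data, whenever their one-step factors satisfy this lagged condition.

### 2.3. E-variables via the independence polynomial

Consider a finite graph with vertex set $\mathcal V$. Write $i\simeq j$ if $i$ and $j$ are equal or adjacent. For $U\subseteq\mathcal V$ and $y\in\mathbb R^{\mathcal V}$, define
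$$Z_U(y)=\sum_{I\subseteq U,\ I\text{ contains no edge}}\ \prod_{i\in I}y_i .$$
The process $Z_t$ in (2) equals $Z_{\{1,\dots,t\}}(y)$ for the *lag graph*, in which $i\simeq j$ means $|i-j|<h$. The following deterministic lemma is proved in the appendix.

**Lemma 2.3 (Expansion).** *Suppose that every vertex has fewer than $D$ neighbours and that $|y_i|\le1/(4D)$. Then $Z_U(y)>0$ for all $U$, and*
$$\Big|\log Z_{\mathcal V}(y)-\sum_iy_i+\frac12\sum_{(i,j):\,i\simeq j}y_iy_j\Big|\le12D^2\sum_i|y_i|^3 .\tag{4}$$
*For the lag graph on $\{1,\dots,t\}$, the bound (4) holds with $D=h$ whenever $|y_i|\le1/(4h)$.*

Now let the observations be indexed by $\mathcal V$. The graph is a *dependency graph* if families indexed by disjoint sets with no edge between them are independent. A random set $U$ is a *stopping set* if $\{U=S\}\in\sigma(X_i:i\in S)$ for every $S$. Any adaptive rule for revealing vertices and stopping produces one. Let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$.

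Call $p\in[0,1]^{\mathcal V}$ *feasible* if $Z_U(-p)\ge0$ for all $U$. With strict inequalities this is Shearer's condition for the local lemma. By Lemma 2.3, $p_i=1/(4D)$ is feasible.

**Theorem 2.4 (Dependency graphs).** *Let $(X_i)$ have the given dependency graph, and let $p$ be feasible. Let $y_i\ge-p_i$ be a function of $X_i$ with $\mathbb Ey_i\le0$. Define $W_S$ as $Z_{S\cup\partial S}$ evaluated at $y$ on $S$ and at $-p$ on $\partial S$. Then $W_U\ge0$ and $\mathbb EW_U\le1$ for every stopping set $U$. In particular, $Z_{\mathcal V}(y)$ is an e-variable.*

*Proof.* Each partial derivative of $Z_U$ is the polynomial of a smaller set. By induction on $|U|$, every $Z_U$ is therefore nondecreasing and nonnegative on $\{y\ge-p\}$. We may thus add constants to the $y_i$ and assume $\mathbb Ey_i=0$. Then $\mathbb EZ_{\mathcal V}(y)=1$, since the factors of each monomial are independent.

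Fix $S$ and lower $y$ to $-p$ on $\partial S$. Every monomial containing a vertex outside $S\cup\partial S$ now has conditional mean zero given $(X_i)_{i\in S}$. Hence
$$\mathbb E[Z_{\mathcal V}(y);\,U=S]\ge\mathbb E[W_S;\,U=S].$$
Summing over $S$ completes the proof. ∎

Feasibility is also necessary for $Z_{\mathcal V}$ to be nonnegative on $\{y\ge-p\}$, as one sees by taking $y=-p\mathbf 1_U$. With $y_i=p_i(E_i-1)$, the empty graph gives products of e-variables and the complete graph gives weighted averages. These are the two basic merging rules of Vovk and Wang (2021).

For centered $Y_i\in[-1,1]$ and $0<\eta\le1/(4D)$, we obtain with probability at least $1-\alpha$
$$\sum_iY_i\le\frac\eta2\sum_{i\simeq j}Y_iY_j+\frac{\log(1/\alpha)}\eta+12D^2\eta^2\sum_i|Y_i|^3 .$$
The double sum is an unbiased estimator of $\operatorname{Var}(\sum_i Y_i)$. In the Bernstein inequality of Janson (2004), its place is taken by $\sum_i\operatorname{Var}Y_i$ times the fractional chromatic number.

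## 3. Specifying the null hypothesis under dependence

### 3.1. Multi-step and marginal functionals

Let $T$ be an identifiable functional with identification function $m$ taking values in $\mathbb R^k$. Thus $\lambda\in T(\mu)$ exactly when $\int m(\lambda,x)\,\mu(dx)=0$. Fix $\lambda_0$ and put $Y_t=m(\lambda_0,X_t)$.

From now on we assume that $\|m(\lambda_0,\cdot)\|\le1$ and that zero is interior to the convex hull of its range. The convex hull of finitely many of its values then contains the closed ball of some radius $r\in(0,1]$ around zero. For $\|v\|\le r$, fix a law $\nu_v$ on $\mathcal X$, measurable in $v$, under which $m(\lambda_0,\cdot)$ has mean $v$. Put $\kappa=r/(1+r)$.

Given known constants $1\ge\phi_1\ge\phi_2\ge\dots\ge0$, we test
$$\mathcal H_0(\phi)=\big\{P:\ \|\mathbb E_P[Y_{t+j}\mid\mathcal F_t]\|\le\phi_j\ \text{ for all }t\ge0,\ j\ge1\big\}.\tag{5}$$
This is a uniform version of the mixingale condition of McLeish (1975).

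**Example 1 (Multi-step forecasts).** Let $\phi_j=1$ for $j<h$ and $\phi_j=0$ for $j\ge h$. Then (5) says that $\lambda_0\in T(P(X_t\in\cdot\mid\mathcal F_{t-h}))$ for $t\ge h$. We denote this hypothesis by $\mathcal H_0^h$. The identifiable hypothesis of Casgrain, Larsson and Ziegel is $\mathcal H_0^1$. If $X_t$ is the score difference of two $h$-step forecasts and $T$ is the mean, we obtain the conditional form of the hypothesis of Diebold and Mariano (1995). If $X_t$ is the error of a quantile forecast, we obtain multi-day Value-at-Risk backtesting.

**Example 2 (Marginal functionals).** Suppose that $\lambda_0\in T(\mathrm{Law}(X_t))$ for all $t$ and that the uniform mixing coefficients are at most $\phi_j/2$. Then the law belongs to $\mathcal H_0(\phi)$. The same holds for a Markov chain with invariant law $\pi$ and any starting point, provided $\lambda_0\in T(\pi)$ and its $j$-step kernel is within $\phi_j/2$ of $\pi$ in total variation.

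### 3.2. Constructing null laws

Our lower bounds rest on two ways of producing elements of the null. Both lemmas are proved in the appendix.

Let $\mathcal P_b$ be the set of laws on $\mathcal X^b$ satisfying the constraints in (5) with $t+j\le b$. These constraints are equivalent to
$$\mathbb E_P\big[\langle\delta,Y_{t+j}\rangle-\phi_j\|\delta\|\big]\le0\quad\text{for all bounded $\mathcal F_t$-measurable }\delta.\tag{6}$$
In particular, $\mathcal P_b$ is convex.

**Lemma 3.1 (Concatenation).** *Every $P\in\mathcal P_b$ admits $\bar P\in\mathcal P_b$, measurable in $P$, with $\bar P\ge\kappa P$ and $\mathbb E_{\bar P}Y_i=0$ for all $i\le b$. Suppose a process is generated in consecutive blocks of length $b$, starting at or before time $1$, and that the conditional law of each block given the past has the form $\bar P$. Then the law of $(X_t)_{t\ge1}$ belongs to $\mathcal H_0(\phi)$.*

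**Lemma 3.2 (Repair).** *For every law $P'$ and every $n$ there is $P''\in\mathcal H_0^h$ with*
$$\sup_{A\in\mathcal F_n}|P'(A)-P''(A)|\le\frac1r\sum_{t=h}^n\mathbb E_{P'}\big\|\mathbb E_{P'}[Y_t\mid\mathcal F_{t-h}]\big\|.$$

## 4. Power via least favourable null laws

We extend stationary laws to $\mathcal X^{\mathbb Z}$ and put $\mathcal G_t=\sigma(X_i:i\le t)$. Tests still see only $X_1,X_2,\dots$. For a function $f$ of the sequence, $f_t$ denotes $f$ shifted by $t$ steps. By martingale convergence, a stationary $P\in\mathcal H_0(\phi)$ satisfies (5) with $\mathcal G_t$ in place of $\mathcal F_t$.

For stationary ergodic $P$, let
$$\mathcal D=\{s\in L^2(\mathcal G_0,P):\ \mathbb E_P[s\mid\mathcal G_{-1}]=0\}.$$
We use the martingale invariance principle (Billingsley, 1968, Theorem 23.1). It says that for $s\in\mathcal D$, the process $\varepsilon\sum_{1\le i\le t/\varepsilon^2}s_i$ converges weakly, as $\varepsilon\downarrow0$, to $\|s\|_2$ times a standard Brownian motion $B$. Joint convergence follows by linearity.

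A bounded *score* $s\in\mathcal D$ defines local alternatives $Q_\varepsilon$ by
$$\frac{dQ_\varepsilon}{dP}\Big|_{\mathcal G_t}=L_t:=\prod_{i=1}^t(1+\varepsilon s_i).$$
Given a horizon $H>0$, write $n=\lfloor H/\varepsilon^2\rfloor$. Since $\mathbb E_PL_n^2\le e^{H\|s\|_\infty^2}$,
$$Q_\varepsilon(A)^2\le e^{H\|s\|_\infty^2}P(A),\qquad A\in\mathcal G_n.\tag{7}$$
We write $o_P(1)$ for a process whose maximal absolute value over $t\le n$ tends to zero in $P$-probability, for every $H$. By (7), it then also does so in $Q_\varepsilon$-probability.

### 4.1. Efficiency for multi-step hypotheses

Let $P\in\mathcal H_0^h$ be stationary and ergodic. An *instrument* is a bounded $\mathcal G_{-h}$-measurable vector $z\in\mathbb R^k$. Define
$$\sigma^2(z)=\sum_{|j|<h}\mathbb E_P\big[\langle z_0,Y_0\rangle\langle z_j,Y_j\rangle\big],\qquad \dot\mu=\mathbb E_P\Big[Y_0\sum_{j=0}^{h-1}s_{-j}\,\Big|\,\mathcal G_{-h}\Big].$$
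The first quantity is a long-run variance. The second is the first-order bias of the forecast under $Q_\varepsilon$. Hansen's information is
$$I=\sup_z\frac{(\mathbb E_P\langle z,\dot\mu\rangle)^2}{\sigma^2(z)},\qquad\text{with }0/0=0.$$

**Theorem 4.1 (Delayed bets are efficient).** *Let $P\in\mathcal H_0^h$ be stationary and ergodic, and let $s\in\mathcal D$ be bounded. There are e-processes $W^\varepsilon$ for $\mathcal H_0^h$ of the form (2) with the following properties as $\varepsilon\downarrow0$.*

*(i) Under $Q_\varepsilon$, the process $\log W^\varepsilon_{\lfloor t/\varepsilon^2\rfloor}$ converges weakly to $\sqrt I\,B_t+It/2$.*

*(ii) For all e-processes $E^\varepsilon$ for $\mathcal H_0^h$, all $H,K>0$ and all stopping times $\sigma_\varepsilon\le H/\varepsilon^2$,*
$$\limsup_{\varepsilon\downarrow0}\ \mathbb E_{Q_\varepsilon}\big[K\wedge (E^\varepsilon_{\sigma_\varepsilon}/W^\varepsilon_{\sigma_\varepsilon})\big]\le1 .$$

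*(iii) For every $\alpha\in(0,1)$ and all tests $\tau_\varepsilon$ of level $\alpha$ for $\mathcal H_0^h$,*
$$\lim_{H\to\infty}\liminf_{\varepsilon\downarrow0}\ \mathbb E_{Q_\varepsilon}[(\varepsilon^2\tau_\varepsilon)\wedge H]\ \ge\ \frac{2\log(1/\alpha)}{I}.$$
*Equality holds for the tests (1) built from $W^\varepsilon$.*

Part (ii) is an asymptotic form of the numeraire property of Larsson, Ramdas and Ruf (2025), and it holds at all stopping times simultaneously. The competitors in (ii) and (iii) may depend on $P$, $s$ and $\varepsilon$.

*Proof.* **Step 1: a projection.** For an instrument $z$, put
$$\mathsf Az=\sum_{j=0}^{h-1}\big\langle z_j,\ \mathbb E_P[Y_j\mid\mathcal G_0]-\mathbb E_P[Y_j\mid\mathcal G_{-1}]\big\rangle .$$
Each $z_j$ here is $\mathcal G_{-1}$-measurable, so $\mathsf Az\in\mathcal D$. Since $\mathbb E_P[Y_i\mid\mathcal G_{i-h}]=0$, telescoping gives
$$\sum_{i=1}^t\langle z_i,Y_i\rangle=\sum_{i=1}^t(\mathsf Az)_i+O(1).$$
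Hence $\|\mathsf Az\|_2^2=\sigma^2(z)$. By stationarity, every $u\in\mathcal D$ satisfies
$$\mathbb E_P[u\,\mathsf Az]=\mathbb E_P\Big[\langle z,Y_0\rangle\sum_{j=0}^{h-1}u_{-j}\Big].$$
Write $s=d+u$, where $d$ is the orthogonal projection of $s$ on the closure of the range of $\mathsf A$. It follows that $\|d\|_2^2=\mathbb E_P[ds]=I$ and
$$\mathbb E_P\Big[Y_t\sum_{j=0}^{h-1}u_{t-j}\,\Big|\,\mathcal G_{t-h}\Big]=0.\tag{8}$$
Define $\ell_t=\varepsilon\sum_{i=1}^td_i-\varepsilon^2tI/2$.

**Step 2: attainment.** Let $z$ be an instrument depending on finitely many coordinates. Apply Theorem 2.1 with $p=\varepsilon\|z\|_\infty$ and $y_t=\varepsilon\langle z_t,Y_t\rangle$, taking $y_t=0$ until $t\ge h$ and $z_t$ is observable. Lemma 2.3 and the ergodic theorem give
$$\log W_t=\varepsilon\sum_{i=1}^t(\mathsf Az)_i-\tfrac12\varepsilon^2t\,\|\mathsf Az\|_2^2+o_P(1).$$
The map $\mathsf A$ is bounded in $L^2$, so such $\mathsf Az$ approximate $d$. Let $z$ vary with $\varepsilon$ so that $\mathsf Az\to d$ slowly enough. Doob's inequality then gives $\log W_t^\varepsilon=\ell_t+o_P(1)$.

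We also have
$$\log L_t=\varepsilon\sum_{i=1}^ts_i-\tfrac12\varepsilon^2t\|s\|_2^2+o_P(1).\tag{9}$$
The invariance principle and Le Cam's third lemma prove (i). The first passage time of $\sqrt IB_t+It/2$ to $\log(1/\alpha)$ has mean $2\log(1/\alpha)/I$. This gives the equality in (iii).

**Step 3: a least favourable null law.** We seek a null law with score $u$. The density $\prod_i(1+\varepsilon u_i)$ will not do, because it can violate each of the $n$ constraints by order $\varepsilon^2$. We instead compound only finitely often.

Let $\tilde u$ be $u\mathbf 1\{|u|\le1/(4\varepsilon)\}$ minus its conditional mean given $\mathcal G_{-1}$. Then
$$\varepsilon|\tilde u|\le\tfrac12,\qquad\|\tilde u-u\|_2\to0,\qquad\|\tilde u-u\|_1=o(\varepsilon).$$
Fix $J$ and split $\{1,\dots,n\}$ into $J$ consecutive blocks of length $n/J+O(1)$. Within each block let $R$ be the running sum of the $\varepsilon\tilde u_i$, frozen once $|R|\ge1/2$. Let $\tilde L_t$ be the product of the current values of $1+R$ over the blocks begun by time $t$.

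Then $\tilde L$ is a positive $P$-martingale with increments $\varepsilon\xi_t\tilde u_t$. The process $\xi$ is predictable, takes values in $[0,2^J]$, and changes value at most $2J$ times. Put $dP'=\tilde L_n\,dP$.

Since $\xi_{t-h+1}$ is $\mathcal G_{t-h}$-measurable, (8) yields, for $h\le t\le n$,
$$\mathbb E_{P'}\big\|\mathbb E_{P'}[Y_t\mid\mathcal G_{t-h}]\big\|=\mathbb E_P\big\|\mathbb E_P[\tilde L_tY_t\mid\mathcal G_{t-h}]\big\|\le\varepsilon\sum_{j=0}^{h-1}\mathbb E_P\big|\xi_{t-j}\tilde u_{t-j}-\xi_{t-h+1}u_{t-j}\big|.$$
The process $\xi$ is nonconstant on at most $2Jh$ of the windows $[t-h+1,t]$. The sum over $t$ is therefore at most
$$2^Jh\,\varepsilon\Big(n\|\tilde u-u\|_1+2Jh\,\mathbb E_P\max_{1\le t\le n}|u_t|\Big).$$
This tends to zero, because $u\in L^2$ implies $\mathbb E_P\max_{t\le n}|u_t|=o(\sqrt n)$.

Conditioning on $\mathcal F_{t-h}$ instead can only decrease these expected norms. By Lemma 3.2, $P'$ is within $o(1)$ of a null law in total variation on $\mathcal F_n$. Writing $\sigma=\sigma_\varepsilon$, we conclude that for every $C'>0$,
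$$\mathbb E_{Q_\varepsilon}\big[(E^\varepsilon_\sigma\wedge C')\,\tilde L_\sigma/L_\sigma\big]=\mathbb E_{P'}[E_\sigma^\varepsilon\wedge C']\le1+o(1).\tag{10}$$

**Step 4: proof of (ii).** By Doob's inequality, the partial sums of $\varepsilon\tilde u_i$ and of $\varepsilon u_i$ differ by $o_P(1)$. Both converge weakly to $\|u\|_2B$. As $J\to\infty$, the largest oscillation of $B$ over a block vanishes, and the cumulative sums of squared block increments converge uniformly in probability to the quadratic variation.

Use $|\log(1+R)-R+R^2/2|\le|R|^3$ for $|R|\le1/2$. It shows that
$$\max_{t\le n}\Big|\log\tilde L_t-\varepsilon\sum_{i=1}^tu_i+\tfrac12\varepsilon^2t\|u\|_2^2\Big|\to0$$
in $P$-probability when first $\varepsilon\downarrow0$ and then $J\to\infty$. By (7), (9) and $\|s\|_2^2=I+\|u\|_2^2$, the quantity $\max_{t\le n}|\log(L_t/\tilde L_t)-\ell_t|$ tends to zero in $Q_\varepsilon$-probability in the same iterated limit.

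Fix $\eta>0$. For large $J$ and $C$, and small $\varepsilon$, with $Q_\varepsilon$-probability at least $1-\eta$ this quantity is at most $\eta$ and $\max_{t\le n}|\ell_t|\le C$. On that event,
$$K\wedge(E_\sigma^\varepsilon e^{-\ell_\sigma})\le e^\eta\,(E^\varepsilon_\sigma\wedge Ke^C)\,\tilde L_\sigma/L_\sigma.$$
Apply (10) and let $\eta\downarrow0$ to obtain
$$\limsup_{\varepsilon\downarrow0}\mathbb E_{Q_\varepsilon}\big[K\wedge(E^\varepsilon_\sigma e^{-\ell_\sigma})\big]\le1.\tag{11}$$
Since $\log W^\varepsilon=\ell+o_P(1)$, this proves (ii).

**Step 5: proof of (iii).** The process
$$N_t=\varepsilon\sum_{i=1}^t\big(d_i-\varepsilon\,\mathbb E_P[d_is_i\mid\mathcal G_{i-1}]\big)$$
is a $Q_\varepsilon$-martingale. By the ergodic theorem, $\ell_t=N_t+\varepsilon^2tI/2+o_P(1)$, and the predictable quadratic variation of $N$ is at most $2\varepsilon^2tI+o_P(1)$. Stop $N$ just before this variation first exceeds $2\varepsilon^2tI+1$. This changes $N$ on $[0,n]$ with vanishing probability.

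Suppose that the left side of (iii) is a finite number $a$. Fix $H$ and put $\sigma=\tau_\varepsilon\wedge n$. Along some sequence $\varepsilon\downarrow0$ we have $\varepsilon^2\mathbb E_{Q_\varepsilon}\sigma\le a+o(1)$. Along it,
$$\mathbb E_{Q_\varepsilon}N_\sigma=0,\qquad \mathbb E_{Q_\varepsilon}N_\sigma^2\le2Ia+1+o(1).$$
Let $\Omega_\varepsilon$ be the event that $\tau_\varepsilon\le n$, $|\ell_\sigma|\le C$ and $\ell_\sigma\le N_\sigma+\varepsilon^2\sigma I/2+\eta$. For large $C$, its complement eventually has probability at most $q=a/H+\eta$. By the Cauchy–Schwarz inequality,
$$\mathbb E_{Q_\varepsilon}[\ell_\sigma;\Omega_\varepsilon]\le Ia/2+\eta+\sqrt{(2Ia+1)q}+o(1).$$
Next apply (11) with $E_t^\varepsilon=\mathbf 1\{\tau_\varepsilon\le t\}/\alpha$ and $K=e^C/\alpha$. Since $e^{-x}/\alpha\ge1+\log(1/\alpha)-x$, we find
$$1\ge(1-q)\big(1+\log(1/\alpha)\big)-Ia/2-\eta-\sqrt{(2Ia+1)q}.$$
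Letting $\eta\downarrow0$ and $H\to\infty$ gives $Ia/2\ge\log(1/\alpha)$. ∎

**Remark 4.2.** Suppose that $P$ is i.i.d., that $Y_0$ has invertible covariance $\Sigma$, and that $s$ depends only on $X_0$. Then $I=\dot\mu^\top\Sigma^{-1}\dot\mu$ for every $h$. Validity under arbitrary dependence between overlapping forecasts thus costs nothing to first order. Each interleaved martingale, in contrast, has information at most $I/h$.

### 4.2. Marginal functionals and the long-run variance

Call a stationary ergodic $P$ *regular* if $\sum_{j\ge1}\|\mathbb E_P[Y_j\mid\mathcal G_0]\|_\infty<\infty$. Following Gordin (1969), put
$$U_t=\sum_{j\ge1}\mathbb E_P[Y_{t+j}\mid\mathcal G_t],\qquad M_t=Y_t+U_t-U_{t-1}.$$
The $M_t$ are bounded martingale differences, and their partial sums stay within a constant of those of $Y_t$. The matrix $\Sigma=\mathbb E_PM_0M_0^\top$ is the long-run covariance.

For $z\in\mathbb R^k$, we ask for e-processes that behave like the Gaussian likelihood ratio:
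$$\log W_t^\varepsilon=\varepsilon\sum_{i=1}^t\langle z,Y_i\rangle-\tfrac12\varepsilon^2t\,z^\top\Sigma z+o_P(1).\tag{12}$$

**Theorem 4.3 (A sharp threshold).** *If $\sqrt j\,\phi_j\to0$, then for every $z$ there are e-processes for $\mathcal H_0(\phi)$ that satisfy (12) under all regular $P$ simultaneously. If $\limsup_j\sqrt j\,\phi_j>0$, then no e-processes for $\mathcal H_0(\phi)$ satisfy (12) under any centered i.i.d. law with $z^\top\Sigma z>0$.*

*Proof.* By rescaling $\varepsilon$, assume $\|z\|\le1$.

Suppose that $\sqrt j\,\phi_j\to0$. Then $\Phi_b:=\sum_{j\le b}\phi_j=o(\sqrt b)$. We can therefore choose $b=b(\varepsilon)\to\infty$ with
$$b\varepsilon^2\to0\qquad\text{and}\qquad\Phi_b/(b\varepsilon)\to0.$$
Cut time into blocks of length $b$. Within each block, let $R$ be the running sum of $\varepsilon\langle z,Y_i\rangle$, frozen once $|R|\ge1/4$. Let $W_t^\varepsilon$ be the product of the current values of $1+R-2\varepsilon\Phi_b$ over the blocks begun by time $t$. These factors are positive for small $\varepsilon$.

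Under $\mathcal H_0(\phi)$, the sum of $\langle z,Y_i\rangle$ from any stopping time to the end of its block has conditional mean at most $\Phi_b$ in absolute value. A stopped value of $R/\varepsilon$ is a difference of two such sums. Hence every stopped factor has conditional mean at most one given the start of its block, and $W^\varepsilon$ is an e-process.

The subtracted constants change the logarithm by $O(\varepsilon\Phi_b\,n/b)=o(1)$. Under a regular $P$, the largest $|R|$ tends to zero in probability, by the invariance principle and $b\varepsilon^2\to0$. To prove (12), it remains to show that the sum of the $R^2$ up to time $t$ is $\varepsilon^2t\,z^\top\Sigma z+o_P(1)$.

Replacing $Y$ by $M$ changes each $R$ by $O(\varepsilon)$, and the squares of these changes sum to $O(\varepsilon^2n/b)=o(1)$. After the replacement, the diagonal terms have the required behaviour by the ergodic theorem.  The off-diagonal terms form a martingale with variance $O(\varepsilon^4nb)=o(1)$.

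For the converse, take $c>0$ with $\phi_n\ge c/\sqrt n$ along a subsequence, and put $\varepsilon=c/\sqrt n$. Let $Q^\pm$ have density $\prod_{i=1}^n(1\pm\varepsilon\langle z,Y_i\rangle)$ with respect to $P$. The coordinates are independent, and the means of the $Y_i$ have norm at most $\phi_n$ up to time $n$ and vanish afterwards. Thus $\frac12(Q^++Q^-)$ belongs to $\mathcal H_0(\phi)$, and it even has centered marginals.

Put $v=c^2z^\top\Sigma z$. If (12) held, then under $Q^\pm$ the variable $\log W_n^\varepsilon$ would converge in law to $N(\pm v-v/2,v)$. Fatou's lemma would give $\cosh v\le1$, which is false. ∎

If $\Sigma$ is invertible, put $\dot\mu=\mathbb E_P[sM_0]$ and $z=\Sigma^{-1}\dot\mu$. Then (12) gives the limit in Theorem 4.1(i) with $I=\dot\mu^\top\Sigma^{-1}\dot\mu$. For the i.i.d. laws and scores of Remark 4.2 this is optimal, since $\mathcal H_0^1\subseteq\mathcal H_0(\phi)$. We do not claim that it is optimal for every dependent $P$; Theorem 4.1 shows that instruments can help.

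### 4.3. Growth against fixed alternatives

In this subsection, $\mathcal X$ is a compact metric space and $m(\lambda_0,\cdot)$ is continuous. Quantiles fit this setting once the extended real line is cut in two at $\lambda_0$. A countable family of continuous $\delta$ now suffices in (6). Consequently $\mathcal P_b$ is weakly compact. Moreover, under any null law, the conditional law of $(X_{t+1},\dots,X_{t+b})$ given $\mathcal F_t$ lies in $\mathcal P_b$ almost surely.

For stationary ergodic $Q$, let $Q_b$ be the conditional law of $(X_1,\dots,X_b)$ given $\mathcal G_0$. Define
$$G_b(Q)=\mathbb E_Q\min_{P\in\mathcal P_b}\mathrm{KL}(Q_b\,\|\,P),\qquad g(Q)=\inf_{P\in\mathcal H_0(\phi)}\limsup_{n\to\infty}\frac1n\mathrm{KL}\big(Q|_{\mathcal F_n}\,\|\,P|_{\mathcal F_n}\big).$$

**Theorem 4.4 (Optimal growth).** *For every sequence $\phi$ there is an e-process $W$ for $\mathcal H_0(\phi)$ such that the following hold for every stationary ergodic $Q$.*

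*(i) For all $b$,*
$$G_b(Q)\le b\,g(Q)\le G_b(Q)+\log(1+1/r).$$
*Also, $g(Q)>0$ if and only if $Q\notin\mathcal H_0(\phi)$.*

*(ii) We have $n^{-1}\log W_n\to g(Q)$, $Q$-a.s. Every e-process $E$ for $\mathcal H_0(\phi)$ satisfies $\limsup_n n^{-1}\log E_n\le g(Q)$, $Q$-a.s.*

*(iii) As $\alpha\downarrow0$, the test (1) satisfies $\tau_\alpha/\log(1/\alpha)\to1/g(Q)$, $Q$-a.s. Arbitrary tests $\tau'_\alpha$ of level $\alpha$ satisfy $Q(\tau'_\alpha\le x\log(1/\alpha))\to0$ for every $x<1/g(Q)$.*

The error in (i) does not depend on $\phi$. However slowly the dependence decays, convex programs on $b$ observations determine the optimal rate to within $O(1/b)$.

*Proof.* **Construction.** The Donsker–Varadhan formula states that
$$\mathrm{KL}(\nu\,\|\,P)=\sup_w\Big\{\int w\,d\nu-\log\int e^w\,dP\Big\},$$
where $w$ ranges over continuous functions. The expression in braces is concave in $w$, convex in $P$, and continuous in each. By Sion's minimax theorem and separability, there are positive continuous functions $f^1,f^2,\dots$ on $\mathcal X^b$ such that
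$$\sup_{P\in\mathcal P_b}\int f^i\,dP\le1,\qquad \min_{P\in\mathcal P_b}\mathrm{KL}(\nu\,\|\,P)=\sup_i\int\log f^i\,d\nu\quad\text{for all }\nu.$$
The law $\kappa\delta_x+(1-\kappa)\nu_{-r\,m(\lambda_0,x)}$ is centered. Taking products shows that every e-variable based on $b$ observations is at most $\kappa^{-b}$. In particular, $G_b(Q)<\infty$.

We now select bets from the past, as in Algoet (1992). Fix a countable algebra of cylinder sets generating $\mathcal G_0$. A *rule* is a function $F=f^\iota(X_1,\dots,X_b)$, where the index $\iota$ takes finitely many values and is measurable with respect to this algebra. There are countably many rules. Each $\log f^i$ is bounded, and every finite-valued $\mathcal G_0$-measurable index can be approximated in probability by such $\iota$. Hence the supremum of $\mathbb E_Q\log F$ over rules of length $b$ is $G_b(Q)$.

If $\iota$ uses the last $l$ observations, put
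$$E_n^F=\prod_{t=l}^{n-b}F_t^{1/b}.$$
The product of the $F_t$ over one residue class modulo $b$ is an e-variable. So is $E_n^F$, being the geometric mean of $b$ such products. The ergodic theorem gives $n^{-1}\log E_n^F\to\mathbb E_Q[\log F]/b$ almost surely.

Choose positive weights $w_F$ summing to one over all rules of all lengths, and set
$$W_n=\sum_Fw_F\sum_{t=1}^n\frac{E_t^F}{t(t+1)}.$$
This process is finite and nondecreasing, and its limit has mean at most one under the null. It is therefore an e-process, and
$$\liminf_nn^{-1}\log W_n\ge\sup_bG_b(Q)/b\qquad Q\text{-a.s.}\tag{13}$$
For every null law $P$ we also have $\mathbb E_Q\log E_n^F\le\mathrm{KL}(Q|_{\mathcal F_n}\|P|_{\mathcal F_n})$. This gives $G_b(Q)\le b\,g(Q)$.

**Converse.** Relative entropy is jointly lower semicontinuous and $\mathcal P_b$ is compact. A minimizer $P_b$ in the definition of $G_b$ can therefore be chosen as a measurable function of the past (Bertsekas and Shreve, 1978, Proposition 7.33). Take $\bar P_b$ from Lemma 3.1, and let $\Psi$ be a jointly measurable version of $dQ_b/d\bar P_b$. Then $\log\Psi$ is $Q$-integrable, and
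$$\gamma_b:=\frac1b\,\mathbb E_Q\log\Psi\le\frac{G_b(Q)+\log(1/\kappa)}b.$$

For $0\le a<b$, define $P^a$ by drawing $(X_t)_{t\le-a}$ from $Q$ and all later blocks from the kernel $\bar P_b$. By Lemma 3.1, the law of $(X_t)_{t\ge1}$ under $P^a$ is null. The product of the $\Psi_t$ over $t\equiv-a\pmod b$, $-a\le t<n$, is the density of $Q$ with respect to $P^a$ on a $\sigma$-field containing $\mathcal F_n$.

Taking $a=0$ gives $g(Q)\le\gamma_b$, which completes the inequalities in (i). If $g(Q)=0$, then $Q_b\in\mathcal P_b$ almost surely for all $b$, and averaging (6) gives $Q\in\mathcal H_0(\phi)$. The reverse implication is immediate.

Let $\Lambda_n=\prod_{t=1-b}^{n-1}\Psi_t^{1/b}$ be the geometric mean of the $b$ densities. Then $n^{-1}\log\Lambda_n\to\gamma_b$ almost surely. By a change of measure and the inequality of arithmetic and geometric means, every $\mathcal F_n$-measurable e-variable $E_n$ satisfies
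$$\mathbb E_Q[E_n/\Lambda_n]\le1.$$
The Borel–Cantelli lemma gives $\limsup_n n^{-1}\log E_n\le\gamma_b$. Since $\gamma_b\to g(Q)$, this and (13) prove (ii), and with it the first claim in (iii).

Finally, take $E_n=\mathbf 1\{\tau'_\alpha\le n\}/\alpha$ with $n=\lfloor x\log(1/\alpha)\rfloor$. Choose $b$ and $\eta>0$ so that $x\gamma_b<1-\eta$. Then
$$Q(\tau_\alpha'\le n)\le\alpha^\eta+Q(\Lambda_n>\alpha^{\eta-1})\to0.\qquad∎$$

The process in Theorem 4.4 is a countable mixture and is not meant for computation. The recursion (2) costs $O(1)$ operations per observation.

## 5. Confidence sequences by inverting tests

The e-processes in Theorem 4.1 use instruments that depend on $P$. We now show, for the mean, that the same efficiency is available without knowing $P$.

Let $k=1$ and $|m|\le1$. A *design* consists of:

- a lag $h$ and a stake $0<\eta\le1/(8h)$;
- a weight $w>0$;
- $\mathcal F_{t-h}$-measurable multipliers $z_t\in[-1,1]$ that vanish for $t<h$.

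For each design, define
$$S_t(\lambda)=\sum_{i\le t}z_i\,m(\lambda,X_i),\qquad V_t(\lambda)=\sum_{i,j\le t,\ |i-j|<h}z_iz_j\,m(\lambda,X_i)\,m(\lambda,X_j).$$
Take countably many designs with total weight at most one. Let $C_t$ be the set of $\lambda$ that satisfy, for every design,
$$|S_t(\lambda)|\le\frac\eta2V_t(\lambda)+\frac1\eta\log\frac{2e}{\alpha w}+t\big(2\phi_h+96h^2\eta^2\big).\tag{14}$$

**Proposition 5.1 (Adaptive confidence sequences).** *For every $\lambda_0$ and every $P\in\mathcal H_0(\phi)$, we have $P(\lambda_0\in C_t\text{ for all }t)\ge1-\alpha$.*

*For the mean of data in $[0,1]$, the designs can be chosen so that every stationary ergodic $P\in\mathcal H_0(\phi)$ satisfies*
$$\limsup_{t\to\infty}\ \frac{\operatorname{diam}C_t}2\sqrt{\frac t{2\log\log t}}\le v\qquad P\text{-a.s.}$$
*in each of the following cases:*

*(a) the null is $\mathcal H_0^h$, and $v=\inf_z\sigma(z)/|\mathbb E_Pz|$, the infimum being over instruments with $\mathbb E_Pz\ne0$;*

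*(b) $\phi_j=o(j^{-3})$, and $v^2=\Sigma$ is the long-run variance.*

The proof is in the appendix. In case (a), $v^2$ is Hansen's variance bound.

## 6. A numerical example

Consider ten-step median forecasts, with $Y_t=\pm1$ indicating the side on which the outcome falls. Suppose the $Y_t$ are in fact independent with $Q(Y_t=1)=0.51$. Even for the smaller null $\mathcal H_0^1$, the best growth rate is $g_1=\mathrm{KL}(0.51\,\|\,0.5)\approx2.0\times10^{-4}$. An average of ten interleaved martingales grows at rate at most $0.1\,g_1$.

Now use (2) with $h=10$, $p=0.02$ and $y_t=0.02\,Y_t$ for $t\ge10$. Since $0.02\,(1-0.0252)^{-9}<0.0252$, induction in (3) gives $|\rho_t|\le0.0252$. Hence $\rho_t=0.02\,\Pi_tY_t$ for a predictable factor $\Pi_t\in[0.79,1.26]$. The conditional mean of $\log(1+\rho_t)$ is
$$g_1-\mathrm{KL}(0.51\,\|\,0.5+0.01\,\Pi_t)\ \ge\ 0.93\,g_1 .$$
Delayed betting therefore keeps at least 93% of the one-step growth rate, while interleaving keeps at most 10%. Both tests are valid for the same null hypothesis.

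## References

- Abélès, B., Clerico, E. and Neu, G. (2025). Generalization bounds for mixing processes via delayed online-to-PAC conversions. *Algorithmic Learning Theory*.
- Agrawal, S., Ram, A. and Ramdas, A. (2025). On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv:2504.19952.
- Algoet, P. (1992). Universal schemes for prediction, gambling and portfolio selection. *Ann. Probab.* 20.
- Algoet, P. and Cover, T. (1988). Asymptotic optimality and asymptotic equipartition properties of log-optimum investment. *Ann. Probab.* 16.
- Arnold, S., Henzi, A. and Ziegel, J. (2023). Sequentially valid tests for forecast calibration. *Ann. Appl. Stat.* 17.
- Bertsekas, D. and Shreve, S. (1978). *Stochastic Optimal Control: The Discrete Time Case*. Academic Press.
- Billingsley, P. (1968). *Convergence of Probability Measures*. Wiley.
- Carrasco, M. and Florens, J.-P. (2014). On the asymptotic efficiency of GMM. *Econometric Theory* 30.
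- Casgrain, P., Larsson, M. and Ziegel, J. (2024). Sequential testing for elicitable functionals via supermartingales. *Bernoulli* 30. arXiv:2204.05680.
- Choe, Y. J. and Ramdas, A. (2024). Comparing sequential forecasters. *Oper. Res.* 72.
- Clerico, E. (2026). Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769.
- Degenne, R. and Serré, G. (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.
- Diebold, F. and Mariano, R. (1995). Comparing predictive accuracy. *J. Bus. Econom. Statist.* 13.
- Ge, M. and Liu, Y. (2026). Time-uniform dependent central limit theory. arXiv:2610.29288.
- Gordin, M. (1969). The central limit theorem for stationary processes. *Soviet Math. Dokl.* 10.
- Hansen, L. P. (1985). A method for calculating bounds on the asymptotic covariance matrices of generalized method of moments estimators. *J. Econometrics* 30.
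- Hansen, L. P., Heaton, J. and Ogaki, M. (1988). Efficiency bounds implied by multiperiod conditional moment restrictions. *J. Amer. Statist. Assoc.* 83.
- Henzi, A. and Ziegel, J. (2022). Valid sequential inference on probability forecast performance. *Biometrika* 109.
- Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* 24.
- Kutta, T. and Shao, X. (2026). Anytime-valid inference for time series via self-normalization. arXiv:2611.26536.
- Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. *Ann. Statist.* 53.
- McLeish, D. (1975). A maximal inequality and dependent strong laws. *Ann. Probab.* 3.
- McMahan, H. B. and Streeter, M. (2014). Delay-tolerant algorithms for asynchronous distributed online learning. *NeurIPS* 27.
- Ram, A. and Ramdas, A. (2026). The optimal betting wealth growth rate. arXiv:2604.25280.
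- Scott, A. and Sokal, A. (2005). The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma. *J. Stat. Phys.* 118.
- Shearer, J. (1985). On a problem of Spencer. *Combinatorica* 5.
- Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. *Ann. Statist.* 49.

## Appendix: Proofs

### A.1. Proof of Lemma 2.3

Let $N(i)$ be the set of neighbours of $i$, and put $a_i=\sum_{j\in N(i)}|y_j|\le1/4$. For $i\notin U$ we have $Z_{U\cup\{i\}}=Z_U+y_iZ_{U\setminus N(i)}$. Removing the neighbours of $i$ from $U$ one at a time gives
$$\rho_i:=\frac{Z_{U\cup\{i\}}}{Z_U}-1=y_i\Pi,\qquad \Pi=\prod_{j\in N(i)\cap U}(1+\rho_j)^{-1},$$
where each $\rho_j$ is a ratio of the same kind for a smaller set.

Assume inductively that $|\rho_j|\le2|y_j|$. Then $x=\sum_j|\rho_j|\le2a_i\le1/2$. Expanding the geometric series gives
$$|\Pi-1|\le\frac x{1-x}\le4a_i,\qquad \Big|\Pi-1+\sum_j\rho_j\Big|\le\frac{x^2}{1-x}\le8a_i^2.$$
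Thus $|\rho_i-y_i|\le4|y_i|a_i\le|y_i|$. This closes the induction and proves positivity. It also gives
$$\tfrac12|\rho_i^2-y_i^2|\le6y_i^2a_i,\qquad |\log(1+\rho_i)-\rho_i+\rho_i^2/2|\le6|y_i|^3.$$
Combining these estimates,
$$\Big|\log(1+\rho_i)-y_i+\frac{y_i^2}2+y_i\!\!\sum_{j\in N(i)\cap U}\!\!y_j\Big|\le8|y_i|a_i^2+4|y_i|\sum_{j\in N(i)}|y_j|a_j+6y_i^2a_i+6|y_i|^3 .$$
Order the vertices, let $U$ be the set of predecessors of $i$, and sum over $i$. By $|abc|\le(|a|^3+|b|^3+|c|^3)/3$, the total error is at most
$$\big(12(D-1)^2+6(D-1)+6\big)\sum_i|y_i|^3\le12D^2\sum_i|y_i|^3.$$

For the lag graph, (3) involves only the $h-1$ earlier neighbours of each vertex. Each vertex also has at most $h-1$ later neighbours. The same argument, with $N(i)$ restricted to earlier neighbours, therefore applies with $D=h$. ∎

### A.2. Proof of Lemma 3.1

Let $P^\circ$ be the product of the laws $\nu_{v_i}$ with $v_i=-r\,\mathbb E_PY_i$. For $t<i$,
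$$\|\mathbb E_{P^\circ}[Y_i\mid\mathcal F_t]\|=\|v_i\|\le\phi_i\le\phi_{i-t},$$
so $P^\circ\in\mathcal P_b$. Since $(1-\kappa)r=\kappa$, the law $\bar P=\kappa P+(1-\kappa)P^\circ$ has the stated properties.

For the concatenated process, condition on the entire past up to a time $t\ge0$. If $t+j$ lies in the same block as $t+1$, the bound $\phi_j$ holds because $\bar P\in\mathcal P_b$. If it lies in a later block, the conditional mean is zero. The tower property transfers these bounds to $\mathcal F_t$. ∎

### A.3. Proof of Lemma 3.2

Draw $X'$ from $P'$, and independently draw i.i.d. uniform variables $\omega_t$ on $[0,1]$. Let $\mu_t$ be $\mathbb E_{P'}[Y_t\mid\mathcal F_{t-h}]$ evaluated at $X'$, and put
$$q_t=\frac{\|\mu_t\|}{r+\|\mu_t\|}.$$
Let $\zeta$ be the first $t\in[h,n]$ with $\omega_t<q_t$, or $n+1$ if there is none. Set $X_t=X'_t$ for $t<\zeta$. If $\zeta\le n$, draw $X_\zeta$ from $\nu_v$ with $v=-r\mu_\zeta/\|\mu_\zeta\|$. Draw all remaining observations independently from $\nu_0$. Let $P''$ be the law of $X$.

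The distance in the lemma is at most the probability that $\zeta\le n$, which is at most $\sum_{t=h}^n\mathbb E\|\mu_t\|/r$.

To see that $P''\in\mathcal H_0^h$, fix $h\le t\le n$. Condition on $X$ and $X'$ up to time $t-h$, and on $\omega_1,\dots,\omega_{t-1}$. This determines $q_h,\dots,q_t$, and hence whether $\zeta<t$. If $\zeta<t$, then $Y_t$ has conditional mean zero. Otherwise its conditional mean is
$$(1-q_t)\mu_t-q_t\,r\,\mu_t/\|\mu_t\|=0,$$
where the second term is absent if $\mu_t=0$. For $t>n$ the constraint holds by construction. ∎

### A.4. Proof of Proposition 5.1

**Coverage.** For each design and each sign, take $y_i=\eta(\pm z_iY_i-\phi_h)$ for $i\ge h$. Then $|y_i|\le2\eta\le1/(4h)$, so Theorem 2.1 and Lemma 2.3 apply. Moreover,
$$\frac12\sum_{i,j\le t,\ |i-j|<h}y_iy_j\le\frac{\eta^2}2V_t(\lambda_0)+3h\eta^2t\phi_h\le\frac{\eta^2}2V_t(\lambda_0)+\eta t\phi_h.$$
It follows that
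$$\log W_t\ge-1\pm\eta S_t(\lambda_0)-\frac{\eta^2}2V_t(\lambda_0)-2\eta t\phi_h-96h^2\eta^3t.$$
Apply (1) at level $\alpha w/2$ and take a union bound.

**Choice of designs.** For $l\ge3$, put
$$\eta_l=e^{-l/\log l},\qquad w_l=\frac1{\log l}-\frac1{\log(l+1)}.$$
In case (a), combine every $\eta_l$ with the $i$th member of a countable family of instruments, and give this design weight $2^{-i}w_l$. As the family, take the rational simple functions with values in $[-1,1]$ on a countable cylinder algebra generating $\mathcal G_{-h}$. Their multiples are dense in $L^2(\mathcal G_{-h},P)$ for every $P$. Set $z_t=0$ until $t\ge h$ and $z_t$ is observable.

In case (b), use $h=\lfloor\eta_l^{-1/3}\rfloor$, $z_t=\mathbf 1\{t\ge h\}$ and weight $w_l$. In both cases, discard the finitely many $l$ with $\eta_l>1/(8h)$.

**Width.** Fix $K>0$. Since $\eta_{l+1}/\eta_l\to1$, we can choose $l=l(t)$ with $\eta_l\sim K\sqrt{\log\log t/t}$. Then $\log(1/w_l)\sim\log\log t$, and the last term in (14) is $o(\eta t)$.

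In case (a), fix an instrument with $\bar z=\mathbb E_Pz\ne0$ and put $\sigma^2=\sigma^2(z)$. In case (b), put $\bar z=1$ and $\sigma^2=\Sigma$. We claim that $V_t(\lambda_0)/t\to\sigma^2$ almost surely.

In case (a) this is the ergodic theorem. In case (b), $P$ is regular and $h=O(t^{1/6})$. With $\Gamma_i=Y_i\sum_{j=0}^{h-1}Y_{i+j}$,
$$V_t(\lambda_0)=\sum_{i=1}^t(2\Gamma_i-Y_i^2)+O(h^2).$$
Uniformly in $i$, we have $\mathbb E_P[\Gamma_i\mid\mathcal G_i]=Y_i(Y_i+U_i)+o(1)$. Along each residue class modulo $h$, the variables $\Gamma_i-\mathbb E_P[\Gamma_i\mid\mathcal G_i]$ are martingale differences bounded by $2h$. Azuma's inequality and the Borel–Cantelli lemma bound their total by $O(h^{3/2}\sqrt{t\log t})=o(t)$. The claim follows from the ergodic theorem and $\Sigma=\mathbb E_P[Y_0^2+2Y_0U_0]$.

Azuma's inequality, applied to $\mathsf Az$ or to $M$, also gives $S_t(\lambda_0)=O(\sqrt{t\log t})$ almost surely. The map $\lambda\mapsto S_t(\lambda)$ is affine with slope $-t(\bar z+o(1))$. Since $|V_t|\le2ht$, (14) implies
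$$\sup_{\lambda\in C_t}|\lambda-\lambda_0|=O\big(h\sqrt{\log t/t}\big).$$
Also $|V_t(\lambda)-V_t(\lambda_0)|\le4ht|\lambda-\lambda_0|$, so $V_t(\lambda)/t\to\sigma^2$ uniformly on $C_t$. A second application of (14) yields
$$\frac{\operatorname{diam}C_t}2\le\frac{K\sigma^2/2+1/K+o(1)}{|\bar z|}\sqrt{\frac{\log\log t}t}.$$
Taking the infimum over rational $K$, and in case (a) over the instruments, completes the proof. ∎
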